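# Local broadening of cloud droplet spectra by condensation in turbulence

Claude

*Autonomous unpublished manuscript*

## Abstract

Condensation in a turbulent adiabatic cloud layer is studied analytically, with the full feedback of the droplets on the supersaturation and with no statistical closure. For any incompressible flow, the size variance of droplets found at the same point is reduced to a functional of backward pair dispersion, up to errors bounded in terms of explicit small parameters. Under Richardson similarity the local variance of the squared radius is then $c\,g\,A_1^2A_3^2\,\epsilon\,\tau^4\,t$. Here $A_1$ and $A_3$ are thermodynamic coefficients, $\epsilon$ is the dissipation rate, $\tau$ the phase relaxation time, $g$ the backward Richardson constant, and $0<c\le 3\pi/4$. Local broadening thus continues in time, at a rate independent of the Reynolds number. After one eddy turnover time the local width scales as $Re_\lambda^{1/2}$, while the known $Re_\lambda^{3/2}$ law describes reversible growth. The proof gives droplets and vapor the same small diffusivity. It is extended to non-diffusing droplets under two mixing hypotheses. In the Kraichnan flow with constant $\tau$, the variance at fixed height obeys the same law with $c=1$, without those hypotheses.

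## 1. Introduction

The width of the droplet-size spectrum controls how soon a warm cloud can rain, because gravitational collisions need droplets of different sizes at the same place. Condensation in a uniform environment narrows the distribution of radii, yet broader spectra than predicted are measured even in adiabatic cores (Brenguier and Chaumat 2001). Turbulent fluctuations of the supersaturation have long been a candidate explanation.

Lanotte, Seminara and Toschi (2009, hereafter LST) examined this possibility in homogeneous isotropic turbulence. Their simulations showed that the standard deviation of the squared radius, after one large-eddy turnover time $T_L$, increases with the Reynolds number. Dimensional arguments placed it between a lower bound proportional to $Re_\lambda^{3/2}$ and an upper bound proportional to $Re_\lambda^{5/2}$. Sardina et al. (2015) obtained $\sigma_{R^2}\propto Re_\lambda t^{1/2}$ from a Langevin model and from simulations, which recovers the lower exponent (see also Li et al. 2019). Siewert et al. (2017) described the steady state reached once droplets evaporate completely.

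These results concern all the droplets of a periodic box. Prabhakaran et al. (2022), Grabowski (2025) and Abade (2025) pointed out that, when the supersaturation is forced by vertical motion, such statistics combine droplets that have dispersed to different heights. The objection goes back to Bartlett and Jonas (1972) and Cooper (1989): if the supersaturation is quasi-steady, size is a function of height and there is no local broadening. A finite relaxation time breaks this reversibility. That mechanism was studied numerically by Clark and Hall (1979) and discussed through stochastic models by Abade (2025). To our knowledge, the local width it produces has not been derived from the field equations.

Here we derive it. The main result reduces the nonlinear problem to a purely kinematic statistic of pairs of trajectories, with controlled errors. The growth law, its Reynolds-number dependence and bounds on its coefficient then follow from Richardson's law. We borrow from passive scalar theory the link between scalar dissipation and the variance over backward trajectories (Bernard et al. 1998; Drivas and Eyink 2017).

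Section 2 presents the model, and Section 3 its exact balances and small parameters. Results are stated and discussed in Section 4, and conclusions are drawn in Section 5. The longer proofs are given in three appendices.

## 2. Model equations and measures of broadening

We consider a horizontally periodic layer $H\le z\le H+L$, where $z$ is the height above cloud base and $L\le H$. The velocity $\mathbf v$ is smooth and incompressible. Its vertical component $w$ vanishes on the two boundaries and satisfies $|w|\le W$. Nothing else is required of the flow at this stage.

With $\mathcal L=\partial_t+\mathbf v\cdot\nabla-\kappa\Delta$, the supersaturation $s$ and the squared radius $a=R^2$ of a droplet at $\mathbf X(t)$ obey the equations used by LST:

$$
\mathcal L s=A_1w-\frac{s}{\tau_s},\qquad \frac{da}{dt}=2A_3\,s(\mathbf X,t),\qquad \frac1{\tau_s}=3A_3\mu\,\overline R. \tag{1}
$$

Here $\mu=4\pi\rho_wA_2n/3$, $\rho_w$ is the density of water, $n$ is the uniform droplet concentration, and $A_1,A_2,A_3$ are constants. Droplets are treated as a continuum. An overbar averages over the droplets located at $(\mathbf x,t)$, and $\langle\cdot\rangle$ averages over the layer. The system is nonlinear because $\tau_s$ depends on the local spectrum.

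Inertia and settling are neglected. Droplets move according to

$$
d\mathbf X=\mathbf v(\mathbf X,t)\,dt+\sqrt{2\kappa}\,d\mathbf b, \tag{2}
$$

where $\mathbf b$ is a Brownian motion, and they are reflected at the boundaries. We write $Z$ for their height. Equation (2) mixes droplets and vapor alike at the smallest scales. Real droplets hardly diffuse, and we return to them in Section 4c.

No vapor crosses the boundaries, so $\partial_z(s-A_1z)=0$ there. Initially $s=0$ and every droplet has the adiabatic size for its height, $a=\alpha(z)$. This size, the corresponding relaxation time and the size gradient are

$$
\alpha(z)=\Big(\frac{A_1z}{\mu}\Big)^{2/3},\qquad \tau(z)=\frac1{3A_3\mu\,\alpha^{1/2}},\qquad \gamma(z)=\frac{d\alpha}{dz}=2A_1A_3\tau. \tag{3}
$$

Equations (1) do not describe complete evaporation. We let $a$ continue through zero and set $R^2=a_+=\max(a,0)$. Appendix A shows that the distinction between $a$ and $a_+$ falls within our errors. We take a solution of (1)–(2) as given.

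Three widths must be distinguished. The *total* width $\sigma_{\rm tot}$ is the standard deviation of $a(t)-a(0)$ over all droplets, and corresponds to the quantity measured by LST. The *local* width and the width *about the adiabatic profile* are defined by

$$
\sigma_{\rm loc}^2=\langle V\rangle,\quad V=\overline{a^2}-\overline a^{\,2},\qquad\qquad \sigma_{\rm ad}^2=\big\langle\,\overline{(a-\alpha(z))^2}\,\big\rangle. \tag{4}
$$

The first compares droplets at the same point, and is the one relevant to collisions. The second also includes differences between points at the same height.

## 3. Exact balances and range of parameters

Let $B$ be a variable carried by the droplets, whose rate of change $\dot B$ depends on $B$, $\mathbf X$ and $t$. The droplet concentration remains uniform, so the Fokker–Planck equation for $(\mathbf X,B)$ gives

$$
\mathcal L\,\overline{\psi(B)}=\overline{\psi'(B)\dot B} \tag{5}
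$$

for any continuously differentiable $\psi$, with zero normal derivative at the boundaries.

The liquid water content in supersaturation units, $M=\mu\overline{R^3}$, therefore satisfies $\mathcal LM=s/\tau_s$. Hence $\mathcal L(s+M-A_1z)=0$, and the initial condition gives

$$
s=A_1z-M. \tag{6}
$$

Applying (5) to $a$ and $a^2$ yields

$$
\mathcal L\,\overline a=2A_3s,\qquad \mathcal LV=2\kappa|\nabla\overline a|^2. \tag{7}
$$

Condensation only translates the local distribution of $a$. Variance is produced when distributions with different means are mixed. The difficulty is to evaluate this production, since $\overline a$ is coupled through (6) to the whole spectrum.

We shall express it through pairs of trajectories. Take two independent paths of (2), in the same flow, that both arrive at $(\mathbf x,t)$. Let $\zeta(u)=Z_1(t-u)-Z_2(t-u)$ be their vertical separation a time $u$ earlier, the paths being held fixed before time zero. Define

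$$
J=\int_0^\infty e^{-u/\tau(z)}\,\zeta(u)\,\frac{du}{\tau(z)},\qquad
\Sigma^2(t)=\frac12\big\langle\gamma^2\overline{J^2}\big\rangle+\int_0^t\Big\langle\frac{\gamma^2\,\overline{J^2}}{\tau}\Big\rangle dt', \tag{8}
$$

where the overbar averages over both paths. Computing $\Sigma$ requires neither the supersaturation nor the droplet sizes.

Let $\alpha_0$ and $\tau_0$ be the values of $\alpha$ and $\tau$ at $z=H$. The errors depend on

$$
\delta=\frac{W\tau_0+\sqrt{\kappa\tau_0}}{H},\qquad \vartheta=1+\frac t{\tau_0},\qquad \mathcal E^2=\delta^2\vartheta\,(1+\delta\vartheta). \tag{9}
$$

In turbulence $W$ is of order $(\epsilon L)^{1/3}$ and $T_L\sim L/W$. The Damköhler number $Da=T_L/\tau$ of a large cloud is large. Since $\delta\sim(L/H)Da^{-1}$, we have $\mathcal E\sim(L/H)Da^{-1/2}$ at $t=T_L$. More generally, $\mathcal E$ is small for $t\ll T_L\,Da^{1/2}(H/L)^{3/2}$.

## 4. Results and Discussion

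### a. Reduction to pair dispersion

**Result 1.** *There are positive numerical constants $\mathcal E_0$ and $C$, independent of the flow, of $\kappa$ and of all other parameters, such that whenever $\mathcal E\le\mathcal E_0$,*

$$
|\sigma_{\rm loc}-\Sigma|\le C\big(\mathcal E\,\Sigma+\alpha_0\,\delta^2\vartheta^{1/2}\big), \tag{10}
$$

$$
\sigma_{\rm loc}\le\sigma_{\rm ad}\le(1+C\mathcal E)\,\sigma_{\rm loc}+C\alpha_0\delta,\qquad \sigma_{\rm ad}\le C\alpha_0\,\delta\,\vartheta^{1/2}. \tag{11}
$$

The proof is in Appendix A. It applies to each realization of the flow, and hence to root-mean-square values over any ensemble with a common bound $W$.

The total width follows at once. Write $a(t)-a(0)$ as the sum of $\alpha(Z(t))-\alpha(Z(0))$, which has zero mean, and $a(t)-\alpha(Z(t))$. The triangle inequality gives

$$
\Big|\sigma_{\rm tot}-\big\langle\overline{[\alpha(Z(t))-\alpha(Z(0))]^2}\big\rangle^{1/2}\Big|\le\sigma_{\rm ad}. \tag{12}
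$$

At $t=T_L$ the displacements are of order $L$, whereas (11) bounds the right side by a multiple of $\gamma L\,Da^{-1/2}$. Thus $\sigma_{\rm tot}(T_L)\sim\gamma L\propto Re_\lambda^{3/2}$ at fixed $\epsilon$, viscosity and $\tau$. The lower exponent of LST is sharp in the coupled model, and to leading order it measures only vertical displacement.

### b. The law of local broadening

We now make one assumption about the flow: backward pair dispersion obeys Richardson similarity. For lags in the inertial range, on average over the ensemble at a given height, this reads

$$
\overline{\zeta(u)\zeta(u')}=\tfrac13\,g\,\epsilon\,(uu')^{3/2}\,\varphi\big(\ln(u/u')\big),\qquad \varphi(0)=1, \tag{13}
$$

with $\varphi$ continuous and otherwise unknown. At $u=u'$ it is the vertical part of the usual law $g\epsilon u^3$. We neglect the thin regions next to the boundaries where (13) cannot hold. We also take $\tau_\eta\ll\tau\ll T_L$, with $\tau_\eta$ the Kolmogorov time, so that the weight in (8) selects inertial lags.

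**Result 2.** *Under (13), for $t\gg\tau$ and to leading order in the small parameters,*

$$
\boxed{\;\sigma_{\rm loc}^2=c\,g\,A_1^2A_3^2\,\langle\epsilon\tau^4\rangle\,t,\qquad 0<c\le\frac{3\pi}4.\;} \tag{14}
$$

*If in addition $\overline{\zeta(u)[\zeta(u')-\zeta(u)]}\ge0$ for $u'>u$, then $c\ge1$. If this correlation vanishes, then $c=1$.*

To prove it, note that $\varphi$ is positive definite. By Bochner's theorem $\varphi(x)=\int e^{i\omega x}dP(\omega)$ for some probability measure $P$. Since $\int_0^\infty e^{-u/\tau}u^{3/2+i\omega}du/\tau=\tau^{3/2+i\omega}\,\Gamma(\tfrac52+i\omega)$, we obtain

$$
\overline{J^2}=\frac c4\,g\epsilon\tau^3,\qquad c=\frac43\int\big|\Gamma(\tfrac52+i\omega)\big|^2dP(\omega). \tag{15}
$$

The Gamma function has no zeros, and $|\Gamma(\tfrac52+i\omega)|^2\le\Gamma(\tfrac52)^2=9\pi/16$. This gives the bounds on $c$.

Inserting (15) and $\gamma=2A_1A_3\tau$ into (8) gives the right side of (14) for $\Sigma^2$. The last term of (10) is smaller than $\Sigma$ by a factor of order $(L/H)Da^{-1/2}$, so (14) follows.

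Finally, the additional condition says that the covariance (13) is at least $\tfrac13g\epsilon\min(u,u')^3$. The minimum of two independent exponential variables of mean $\tau$ has third moment $3\tau^3/4$. Hence $\overline{J^2}\ge g\epsilon\tau^3/4$, with equality when the correlation vanishes. This completes the proof.

The additional condition means that separated pairs do not, on average, tend to come back together. When it holds, (14) fixes $\sigma_{\rm loc}$ within a factor $(3\pi/4)^{1/2}\approx1.5$.

The large scale $L$ does not appear in the rate (14). Local variance is produced by eddies whose turnover time is $\tau$, that is, at the phase-change scale $(\epsilon\tau^3)^{1/2}$ of Mazin (1999). The Reynolds number enters only through the observation time. With $T_L\sim\tau_\eta Re_\lambda$ and $v_\eta=(\epsilon\tau_\eta)^{1/2}$,

$$
\sigma_{\rm loc}(T_L)\sim A_1A_3\,\tau^2v_\eta\,Re_\lambda^{1/2}\sim\frac{\sigma_{\rm tot}(T_L)}{Da}. \tag{16}
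$$

Consider the 100 m cloud of LST, with $A_1=5\times10^{-4}\,{\rm m^{-1}}$, $A_3=50\,\mu{\rm m^2\,s^{-1}}$, $\epsilon=10^{-3}\,{\rm m^2\,s^{-3}}$, $\tau=2.5$ s and $T_L=150$ s. We use the measured value $g\approx1.15$ (Berg et al. 2006). Then (14) gives $\sigma_{\rm loc}=0.065\,\mu{\rm m}^2$ for $c=1$ and at most $0.10\,\mu{\rm m}^2$, against the total width of $7\,\mu{\rm m}^2$ reported by LST. These are leading-order values, since we have not evaluated the constant in (10).

Equation (14) also constrains stochastic closures. In the eddy-hopping equations as written by Abade (2025, his Eqs. 11–14), the combination $a-\gamma Z+2A_3\tau s$ is constant along a path. The variance at fixed height then stays bounded, and the growth (14) is missed.

The model of Sardina et al. (2015) instead adds to $s$ a white noise of intensity $2\langle s^2\rangle/T_0$, where $T_0$ is the integral time. Those authors did not consider the variance at fixed height, but this noise would increase it at the rate $8A_1^2A_3^2\tau^4v_{rms}^2/T_0$. That rate has the dimensional form of (14), with a coefficient set by the closure. For their largest cloud ($v_{rms}=0.7\,{\rm m\,s^{-1}}$, $T_0=33$ s) it corresponds to $cg\approx120$, whereas (14) requires $cg\lesssim2.7$.

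### c. Droplets that do not diffuse

Molecular diffusivity has dropped out of (14), which suggests that the noise in (2) is immaterial. We give two precise statements to this effect.

Fix the layer, the microphysical parameters and $W$, and consider a sequence of flows with $\kappa\to0$. Let $P_{t,t'}$ propagate solutions of $\mathcal L\phi=0$ from $t'$ to $t$. Let $\Pi_\ell$ average over the cells of nested grids of mesh $\ell$, and write $\|\phi\|^2=\langle\phi^2\rangle$. We assume the following.

(i) A diffusing scalar neither remembers nor retains structure at vanishing scales. For $t'<t$,

$$
\lim_{\ell\to0}\ \limsup_{\kappa\to0}\ \sup_{|\phi|\le1}\|P_{t,t'}\phi-\Pi_\ell P_{t,t'}\Pi_\ell\phi\|=0 .
$$

(ii) Dispersion at finite scales is independent of diffusivity. Starting from the uniform distribution, the probabilities of visiting finitely many given cells at given times, for a pure tracer and for the process (2), differ by an amount that tends to zero.

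These are hypotheses on turbulent mixing alone. Like (13), they have not been proved for the Navier–Stokes equations.

**Result 3.** *Solve the nonlinear system (1) with pure tracer droplets, and let $\sigma_\ell^2$ be the variance of $a$ within a cell, averaged over the layer. If (i) and (ii) hold and $\delta\vartheta$ is below a numerical constant, then*

$$
\lim_{\ell\to0}\ \limsup_{\kappa\to0}\ |\sigma_\ell^2-\sigma_{\rm loc}^2|=0 .
$$

The proof is in Appendix B. The time restriction allows $t$ up to a fixed fraction of $T_LH/L$.

The second statement needs none of (13), (i) and (ii). It concerns the white-in-time flow of Kraichnan (1968), with pair diffusivity proportional to $r^{4/3}$, in an unbounded cloud with constant $\tau$ and $\gamma$.

**Result 4.** *In this flow, for infinite outer scale and any droplet diffusivity $0\le\kappa_d\le\kappa$, the stationary growth rate is*

$$
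\frac{d\sigma_{\rm ad}^2}{dt}=g\,A_1^2A_3^2\,\epsilon\,\tau^4\Big[1+O\big(\sqrt{\kappa/g\epsilon}\,/\tau\big)\Big]\qquad(\kappa\to0). \tag{17}
$$

This is the rate (14) with $c=1$. Appendix C derives it by an independent calculation.

## 5. Conclusion and Perspectives

The broadening produced by turbulence in an adiabatic layer has two parts. The larger one reflects vertical displacement and scales as $Re_\lambda^{3/2}$ after one turnover time. The smaller one is local and irreversible. We have shown that, in the nonlinear model, it is determined by backward pair dispersion over one phase relaxation time. Under Richardson similarity its variance grows at a rate proportional to $\epsilon\tau^4$, with a coefficient that is positive and explicitly bounded.

Raising the Reynolds number therefore does not speed up local broadening by this mechanism, which is very weak in the reference cloud of LST. The fourth power of $\tau$ makes it much stronger in clean clouds.

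Entrainment, activation, curvature and solute effects, and fluctuations of droplet concentration lie outside the model. So does settling, whose neglect calls for a fall speed small compared with $(\epsilon\tau)^{1/2}$. This is only marginally true in the example of Section 4b, and settling is the most natural effect to include next. Relation (10) can be tested in simulations without an extended inertial range, by measuring its two sides separately.

## Appendix A. Control of the droplet feedback

We measure lengths in units of $H$, times in $\tau_0$, $a$ in $\alpha_0$, and $s$ and $M$ in $A_1H$. Then $1\le z\le2$, $W+\sqrt\kappa=\delta\le\mathcal E$, and

$$
\dot a=\tfrac23s,\qquad M=\overline{a_+^{3/2}}=z-s,\qquad \mathcal LM=k(z-M),\qquad k=\overline{a_+^{1/2}}. \tag{A1}
$$

The adiabatic values are $k_0=1/\tau=z^{1/3}$ and $\gamma=\tfrac23z^{-1/3}$. Since $k\ge0$, the maximum principle gives $1\le M\le2$. Set

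$$
\beta=M^{2/3},\qquad \chi=\beta-\overline a,\qquad \hat V(t)=\sup_{\mathbf x,\ t'\le t}V,\qquad [\![\mathbf F]\!]^2=2\kappa\int_0^t\langle|\mathbf F|^2\rangle\,dt'.
$$

By (7), $\sigma_{\rm loc}=[\![\nabla\overline a]\!]$, which is nondecreasing in time. All functions of local averages have zero normal derivative at the boundaries. The letter $C$ denotes numerical constants that may change from line to line.

**Step 1: relaxation along a path.** Traced backward from $(\mathbf x,t)$, a path of (2) is a reflected diffusion with drift $-\mathbf v$. Let $\xi(u)=Z(t-u)-z$. Reflection can only reduce $|\xi|$, so Itô's formula gives $d\overline{\xi^4}/du\le4W\overline{|\xi|^3}+12\kappa\overline{\xi^2}$. By Hölder's inequality and comparison,

$$
\big(\overline{\xi^4}\big)^{1/4}\le Wu+\sqrt{6\kappa u}\le C\delta(1+u). \tag{A2}
$$

For any field $h(\mathbf x,t)$ with values in $[\tfrac12,2]$, let $B_h$ solve $\dot B_h=h(\mathbf X,t)(Z-B_h)$ with $B_h(0)=Z(0)$. Denote by $h_u$ the value of $h$ on the path at lag $u$, held fixed before time zero. Then

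$$
B_h-z=\int_0^\infty p_h(u)\,\xi(u)\,du,\qquad p_h(u)=h_u\exp\Big(-\int_0^uh_{u'}du'\Big)\le2e^{-u/2}. \tag{A3}
$$

It follows from (A2) that $\overline{(B_h-z)^2}\le C\delta^2$. By (5), the local mean and the local variance $U_h$ of $B_h$ satisfy

$$
\mathcal L\overline{B_h}=h(z-\overline{B_h}),\qquad \mathcal LU_h=2\kappa|\nabla\overline{B_h}|^2-2hU_h,\qquad U_h\le C\delta^2. \tag{A4}
$$

**Step 2: narrow spectra.** Expand $a_+^{3/2}$ and $a_+^{1/2}$ to first order about $\beta\in[1,2^{2/3}]$. For all real $a$, both remainders are bounded in modulus by $C(a-\beta)^2$. The first is nonnegative by convexity. Averaging, and using $\overline{a_+^{3/2}}=\beta^{3/2}$, gives

$$
0\le\chi\le C(V+\chi^2),\qquad |k-\beta^{1/2}|\le C(\chi+V+\chi^2).
$$

Minkowski's inequality gives $\beta\le(\overline a)_++V^{1/2}$. If $V<1$, this forces $\overline a>0$ and $\chi^2\le V$. There is therefore a numerical $V_*\in(0,1)$ such that $V\le V_*$ implies

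$$
0\le\chi\le CV,\qquad |k-\beta^{1/2}|\le CV,\qquad \tfrac12\le k\le2. \tag{A5}
$$

**Step 3: spectra remain narrow.** As long as $\hat V\le V_*$, Step 1 applies with $h=k$. The fields $\overline{B_k}$ and $M$ solve the same linear problem, so they coincide. In particular,

$$
|s|\le C\delta. \tag{A6}
$$

The chain rule, with (7) and (A1), gives

$$
\mathcal L\chi=\tfrac23\,s\,(k\beta^{-1/2}-1)+\tfrac29\,\kappa M^{-4/3}|\nabla M|^2 .
$$

Multiplying by $2\chi$ and using (A5) and (A6), we find

$$
\mathcal L\chi^2+2\kappa|\nabla\chi|^2\le C\delta V^2+CV\kappa|\nabla M|^2. \tag{A7}
$$

Also, $\mathcal LV\le4\kappa|\nabla\beta|^2+4\kappa|\nabla\chi|^2$ and $|\nabla\beta|\le|\nabla M|$. Hence $\mathcal L(V+2\chi^2)\le C\kappa|\nabla M|^2+C\delta V^2$. By (A4), $2\kappa|\nabla M|^2=\mathcal LU_k+2kU_k$. For a suitable numerical $C'$ we thus have

$$
\mathcal L(V+2\chi^2-C'U_k)\le C\delta^2+C\delta V^2 .
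$$

The maximum principle now gives $\hat V(t')\le C_1\delta^2\vartheta+C_1\delta\vartheta\,\hat V(t')^2$ for $t'\le t$, with $C_1$ numerical.

Choose $\mathcal E_0$ so that $3C_1\mathcal E_0^2\le V_*$ and $9C_1^2\mathcal E_0^2\le1$. Then $\hat V\le3C_1\delta^2\vartheta$ implies $\hat V\le2C_1\delta^2\vartheta$. Since $\hat V$ is continuous and starts from zero,

$$
\hat V\le2C_1\delta^2\vartheta \tag{A8}
$$

throughout $[0,t]$, and (A5)–(A7) hold there too.

**Step 4: removal of the nonlinearity.** Integrate (A7) over space and time, using $\langle V^2\rangle\le\hat V\sigma_{\rm loc}^2$ and (A8). The result is

$$
[\![\nabla\chi]\!]\le C\mathcal E\big(\sigma_{\rm loc}+[\![\nabla M]\!]\big).
$$

Now $\nabla\overline a=\tfrac23M^{-1/3}\nabla M-\nabla\chi$, and $\tfrac23M^{-1/3}=\gamma+O(\delta)$ by (A6). After decreasing $\mathcal E_0$ if necessary,

$$
\sigma_{\rm loc}=(1+O(\mathcal E))\,[\![\gamma\nabla M]\!]. \tag{A9}
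$$

Let $M_0=\overline{B_{k_0}}$ and $e=M-M_0$. Then $\mathcal Le=-k_0e+(k-k_0)s$. By (A5) and (A6), $|(k-k_0)s|\le C\delta(\delta+V)$. Multiplying by $2e$, integrating, and using $k_0\ge1$ gives

$$
[\![\nabla e]\!]^2\le\tfrac12\int_0^t\big\langle(k-k_0)^2s^2\big\rangle dt'\le C\delta^4\vartheta+C\mathcal E^4\sigma_{\rm loc}^2. \tag{A10}
$$

**Step 5: pair dispersion.** Extend $\gamma^2(z)$ by even reflections across the boundaries, and smooth it with a symmetric kernel of width $\delta$. The resulting weight $\Omega$ has $\Omega'=0$ at the boundaries. It satisfies $|\Omega-\gamma^2|\le C\delta$, $|\Omega'|\le C$ and $|\Omega''|\le C/\delta$. With $U=U_{k_0}$, integration by parts gives

$$
\langle\Omega\,\mathcal LU\rangle=\frac d{dt}\langle\Omega U\rangle-\big\langle(w\Omega'+\kappa\Omega'')U\big\rangle,\qquad |w\Omega'+\kappa\Omega''|\le C\delta .
$$

Together with (A4), this yields

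$$
[\![\gamma\nabla M_0]\!]^2=(1+O(\delta))\Big\{\langle\gamma^2U\rangle+\int_0^t\langle2k_0\gamma^2U\rangle\,dt'\Big\}. \tag{A11}
$$

In (A3), replace $p_{k_0}$ by $k_0(z)e^{-k_0(z)u}$. Since $k_0$ is Lipschitz and at least one, the kernel changes by at most $Ce^{-u}\big(|\xi(u)|+\int_0^u|\xi|\big)$. By (A2), the integral changes by at most $C\delta^2$ in local root mean square.

The new integral has variance $\overline{J^2}/2$, because $J$ is the difference of two independent copies of it. Thus $|U^{1/2}-(\overline{J^2}/2)^{1/2}|\le C\delta^2$. The square root of the braces in (A11) therefore differs from $\Sigma$ by at most $C\delta^2\vartheta^{1/2}$. Combining this with (A9)–(A11), and absorbing the term $C\mathcal E^2\sigma_{\rm loc}$, proves (10).

For (11), use $\sigma_{\rm ad}^2=\sigma_{\rm loc}^2+\langle(\overline a-\alpha)^2\rangle$ and $|\overline a-\alpha|\le\chi+|\beta-\alpha|\le C(V+\delta)$, and apply (A8).

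**Step 6: evaporated droplets.** By (7) and Itô's formula along the backward path, $a-\overline a$ is the final value of a martingale starting from zero. Its quadratic variation is $Q=\int2\kappa|\nabla\overline a|^2du$, with $\overline Q=V$. The Markov property gives $\overline{Q^2}\le2\hat VV$. The Burkholder inequality then gives $\overline{(a-\overline a)^4}\le C\hat VV$.

Since $0\le a_+-a\le(a-\overline a)^2/4\overline a$, it follows that $\overline{(a_+-a)^2}\le C\mathcal E^2V$. Replacing $a$ by $R^2=a_+$ therefore changes $\sigma_{\rm loc}$ by a relative amount $O(\mathcal E)$.

## Appendix B. Passage to tracer droplets

We keep the units of Appendix A, but constants may now depend on $t$. Starred quantities belong to the system with tracer droplets, whose paths are $\mathbf Y(t)$. A quantity is called *negligible* if it vanishes when $\kappa\to0$ and then $\ell\to0$.

The fields $M$ and $\overline a$ have bounded initial data and bounded sources. By Duhamel's formula, (i) and dominated convergence, $\|s-\Pi_\ell s\|$ and $\|\overline a-\Pi_\ell\overline a\|$ are negligible at each time.

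Introduce tracers that grow in the unstarred field:

$$
\tilde a(t)=\alpha(\mathbf Y(0))+\tfrac23\int_0^ts(\mathbf Y(t'),t')\,dt',\qquad \tilde k=\tilde a^{1/2}.
$$

When $\delta\vartheta$ is small enough, $\mathcal E\le\mathcal E_0$, and (A6) gives $\tilde a\ge\tfrac12$.

Both $\mathbf X$ and $\mathbf Y$ are uniformly distributed at all times. Replacing $\alpha$ and $s$ by their cell averages thus changes $a$ and $\tilde a$ negligibly in mean square. After this replacement, any moment of the size, restricted to droplets ending in a given cell, is a time integral of finitely many cell-visit probabilities with bounded coefficients. By (ii), the moments of $a$ and $\tilde a$ in every fixed cell differ by amounts that tend to zero.

Sizes are bounded, so polynomial approximation extends this to continuous functions of size. In particular, $\Pi_\ell(\tilde k-k)\to0$ for every $\ell$. Hence $\Pi_\ell[s(\tilde k-k)]$ is negligible, and (i) gives

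$$
\big\|P_{t,t'}[s(\tilde k-k)]\big\|\to0. \tag{B1}
$$

The maximum principle for $z-s^*$ gives $|s^*|\le1$, so $a^*$ and $k^*$ are bounded. Subtracting the two supersaturation equations,

$$
s^*-s=-\int_0^tP_{t,t'}\big[k^*(s^*-s)+s(k^*-\tilde k)+s(\tilde k-k)\big]dt'.
$$

Because $\tilde a\ge\tfrac12$, we have $\|k^*-\tilde k\|\le\sqrt2\,\|a^*-\tilde a\|\le\int_0^t\|s^*-s\|\,dt'$. The operator $P_{t,t'}$ is a contraction. Gronwall's inequality and (B1) therefore give $\|s^*-s\|\to0$, and then $\|a^*-\tilde a\|\to0$.

The cell variances of $a^*$ and $a$ thus agree in the limit. The layer average of the latter is $\sigma_{\rm loc}^2+\|\overline a-\Pi_\ell\overline a\|^2$, whose second term is negligible. This proves Result 3.

## Appendix C. Broadening in the Kraichnan flow

In this appendix brackets denote ensemble averages. The velocity is Gaussian, isotropic and incompressible, with covariance $[2D_0\delta_{ij}-K_{ij}(\mathbf r)]\,\delta(t-t')$. Equal-time correlations of two advected fields evolve with the operator $\mathcal M_{\kappa'}=K_{ij}\partial_i\partial_j+\kappa'\Delta$, where $\kappa'$ is the sum of their diffusivities (see Falkovich et al. 2001).

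Put $\theta=s/A_1$ and $y=(a-\alpha(Z))/\gamma$. Then $dy=\theta\,dt/\tau-dZ$, and $Z$ diffuses with coefficient $D_0+\kappa_d$. The fields $\theta$ and $\overline y$ have the opposite sources $\pm(w-\theta/\tau)$. Define

$$
F(\mathbf r)=D_0\tau-\langle\theta(\mathbf r)\theta(0)\rangle,\qquad G(\mathbf r)=D_0\tau+\langle\overline y(\mathbf r)\theta(0)\rangle .
$$

The constant $D_0$ cancels from the stationary correlation equations and from the growth rate, leaving

$$
\Big(\frac2\tau-\mathcal M_{2\kappa}\Big)F=K_{zz},\qquad
\Big(\frac1\tau-\mathcal M_{\kappa+\kappa_d}\Big)G=K_{zz}-\frac F\tau,\qquad
\frac{d\langle\overline{y^2}\rangle}{dt}=\frac{2G(0)}\tau+2\kappa_d. \tag{C1}
$$

The solutions are given by the resolvents of the pair-separation process. For infinite outer scale, the longitudinal part of $K_{ij}$ is $Kr^{4/3}$. Only $G(0)$ is needed, so we average over directions. We use units with $K=\tau=1$ and set $\rho=r^{2/3}$. Then $\mathcal M_{\kappa'}=r^{-2}\partial_r\,r^2(\rho^2+\kappa')\,\partial_r$, and

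$$
\mathcal M_0\rho=2,\qquad \mathcal M_0\rho^2=\tfrac{44}9\rho,\qquad \mathcal M_0\rho^3=\tfrac{26}3\rho^2 .
$$

Three integrations in time give $\langle r^2\rangle=\tfrac{1144}{81}t^3$, so $g\epsilon=\tfrac{1144}{81}$. The directional average of $K_{zz}$ is $\tfrac16\mathcal M_0r^2=\tfrac{13}9\rho^2$. At zero diffusivity, both correlation equations in (C1) are solved by

$$
F_0(\rho)=\tfrac{13}{18}\rho^2+\tfrac{143}{81}(\rho+1).
$$

For $0<\kappa'\le1$, put $\rho_*=\sqrt{\kappa'}$ and $\phi=\rho-\rho_*\arctan(\rho/\rho_*)$. This function is twice differentiable at $\mathbf r=0$, and $0\le\rho-\phi\le\pi\rho_*/2$. Direct calculation gives

$$
\mathcal M_{\kappa'}\phi=2,\qquad \mathcal M_{\kappa'}\phi^2=4\phi+\frac{8\rho^3}{9(\rho^2+\rho_*^2)}=\tfrac{44}9\phi+O(\rho_*),
$$

uniformly in $\rho$.

Thus $F_0(\phi)$ solves the first equation of (C1) with a residual $O(\sqrt\kappa\,(1+\rho))$. The resolvents preserve this bound, because they are positive and $\mathcal M_{\kappa'}\phi=2$. Hence $F=F_0+O(\sqrt\kappa\,(1+\rho))$. The same argument, applied to the second equation, gives the same estimate for $G$.

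It follows that $d\langle\overline{y^2}\rangle/dt=\tfrac{286}{81}+O(\sqrt\kappa)=\tfrac14g\epsilon+O(\sqrt\kappa)$. Restoring units and multiplying by $\gamma^2=4A_1^2A_3^2\tau^2$ gives (17).
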